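\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the type II theta correspondence in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

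\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field of residue characteristic $p$, let $R$ be a commutative $\ZZ[1/p]$-algebra, and let $m\le n$. Moss and Trias showed that the Bernstein center of $\GL_n(F)$ over $R$ acts on the Weil representation through a homomorphism to the Bernstein center of $\GL_m(F)$, and that this homomorphism is surjective. We give short proofs of both statements. We construct the homomorphism directly over $R$, by restricting functions to the matrices whose last $n-m$ rows vanish. We deduce surjectivity from a Fourier computation with one explicit vector. We also reprove that the center commutes with extension of scalars in bounded depth. The proofs do not use second adjointness, the finiteness of Harish-Chandra morphisms, or the theory of gamma factors.
\end{abstract}

\maketitle

\section{Introduction}

The local theta correspondence matches irreducible representations of the two members of a dual pair, according to which tensor products are quotients of the Weil representation. For a pair of general linear groups with complex coefficients, this matching is one-to-one by work of Howe and M\'inguez \cite{Min}. With coefficients of positive characteristic that statement fails, and large multiplicities can occur \cite{Dro}. Moss and Trias \cite{MT} found a version which holds over every ring in which the residue characteristic is invertible. It relates the centers of the two categories of smooth representations. The purpose of this paper is to give a short proof of their results.

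Fix a non-archimedean local field $F$ of residue characteristic $p$, possibly $p=2$, and a commutative $\ZZ[1/p]$-algebra $R$. Write $G_n=\GL_n(F)$, and write $\M_{n,m}$ for the space of $n\times m$ matrices over $F$. The center $\Z_R(G_n)$ is the endomorphism ring of the identity functor on the category $\Rep_R(G_n)$ of smooth $R[G_n]$-modules. For $1\le m\le n$, the Weil representation of $G_n\times G_m$ is
\[
\omega_{n,m}=C_c^\infty(\M_{n,m},R),\qquad ((g,h)\phi)(x)=\phi(g^{-1}xh).
\]

\subsection{The homomorphism between the centers}

The main theorem is the following; it combines Theorems 1.1 and 1.3 of \cite{MT}.

\begin{thm}\label{thm:main}
Let $R$ be any commutative $\ZZ[1/p]$-algebra.
\begin{enumerate}
\item There is a unique $R$-algebra homomorphism $\theta_R^\#:\Z_R(G_n)\to\Z_R(G_m)$ such that the elements $z\otimes1-1\otimes\theta_R^\#(z)$, for $z\in\Z_R(G_n)$, generate the kernel of
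\[
\Z_R(G_n)\otimes_R\Z_R(G_m)\to\End_{R[G_n\times G_m]}(\omega_{n,m}).
\]
It is compatible with every ring homomorphism $R\to R'$.
\item Suppose that $R$ is an algebraically closed field, and that $\Z_R(G_m)$ acts by the character $\eta$ on an irreducible representation with supercuspidal support $(M,\rho)$. Then $\Z_R(G_n)$ acts by $\eta\circ\theta_R^\#$ on an irreducible representation with supercuspidal support
\[
\Bigl(M\times G_1^{\,n-m},\ \rho^\vee|\det|^{-\frac{n-m}2}\otimes|\cdot|^{m-\frac{n-1}2}\otimes\cdots\otimes|\cdot|^{\frac{n-1}2}\Bigr).
\]
\end{enumerate}
\end{thm}

For $R=\C$, or in banal characteristic, the characters of the center are the supercuspidal supports. Part (2) then says that $\theta_R^\#$ induces the classical theta correspondence on supercuspidal supports.

The proof in \cite{MT} first treats $R=\ZZ[1/p]$. It analyzes every step of the rank filtration of $\omega_{n,m}$, using the geometric lemma, second adjointness and generic irreducibility. It then reaches general $R$ through a theorem on extension of scalars. Our proof of (1), in Section~\ref{sec:action}, works over $R$ from the start and uses only formal properties of the center. We show that the action of $\Z_R(G_n)$ descends along restriction to the first $m$ rows, which defines $\theta_R^\#$. The matrices of lower rank need no separate study, because a locally constant function is determined by its values on the dense orbit.

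\subsection{Extension of scalars and surjectivity}

Let $\eps_d$ be the central idempotent that projects onto depth at most $d$. We also prove Theorems 1.2 and 1.5 of \cite{MT}.

\begin{thm}\label{thm:scalars}
For all $R$ and $d$, the map $\eps_d\Z_{\ZZ[1/p]}(G_n)\otimes_{\ZZ[1/p]} R\to\eps_d\Z_R(G_n)$ is bijective.
\end{thm}

\begin{thm}\label{thm:surj}
For all $R$, the map $\theta_R^\#$ is surjective. In particular it is finite.
\end{thm}

In \cite{MT}, surjectivity rests on the finiteness of Harish-Chandra morphisms \cite{DHKM}, on Helm's theory of co-Whittaker modules \cite{Helm}, on the multiplicativity of Rankin--Selberg gamma factors in families, and on the descent theorem of \cite{HM}. We replace these by the elementary arguments of Sections~\ref{sec:whittaker} and~\ref{sec:surj}. The results we quote are listed in \S\ref{sec:facts}: they are the depth decomposition and three classical facts about complex representations.

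\subsection{Origins of the arguments}

The three theorems, the reduction of surjectivity to $n=m+1$, and the idea of treating that case with Whittaker models are due to Moss and Trias. The contraction in Lemma~\ref{lem:res} is the one in Jacquet's lemma \cite{Cas}. The characters of congruence subgroups in Section~\ref{sec:whittaker} are Rodier's approximations to the Whittaker character \cite{Rod75}. Their eigenvectors are often called Howe vectors, and they are used with integral coefficients in \cite[Appendix A]{Han}. Lemmas~\ref{lem:e} and~\ref{lem:faithful} follow the Fourier analysis on the mirabolic subgroup of Gelfand--Kazhdan and Bernstein--Zelevinsky \cite{BZ76}.

Proposition~\ref{prop:ege} is a form of the theorem that the center gives all endomorphisms of the Gelfand--Graev representation. That theorem is due to Bushnell and Henniart \cite{BH} over $\C$ and to Helm \cite{Helm} over Witt vectors, and we include a direct proof. The flat case of Theorem~\ref{thm:scalars} is also in \cite{DHKMb}. Whittaker functionals on $\omega_{m+1,m}$ go back at least to Watanabe \cite{Wat}, and our test vector is of the kind familiar from the lattice model \cite{MVW}.

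\section{The center acting on the Weil representation}\label{sec:action}

In this section we prove part (1) of Theorem~\ref{thm:main}. We write $\fo$ for the ring of integers of $F$ and $\fp=\varpi\fo$ for its maximal ideal. Functions take values in $R$ unless we say otherwise.

\subsection{Two formal properties of the center}

Let $G=G_n$.

\begin{itemize}
\item[(Z1)] Given $z\in\Z_R(G)$ and a compact open subgroup $K$, there is a finite sum $\alpha\in R[G]$ such that $zv=\alpha v$ for every $K$-fixed vector $v$ of every smooth module. To see this, apply $z$ to the base point of $R[G/K]$ and use naturality.
\item[(Z2)] Acting through left translations, or through right translations, identifies $\Z_R(G)$ with $\End_{R[G\times G]}(C_c^\infty(G))$. Indeed, as $p$ is invertible, $C_c^\infty(G)$ is the Hecke algebra $\mathcal H$, and a bimodule endomorphism of $\mathcal H$ acts naturally on every smooth module $V=\mathcal H\otimes_{\mathcal H}V$. Inversion on $G$ exchanges left and right.
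\end{itemize}

\subsection{Restriction to the first $m$ rows}

Define $\res:\omega_{n,m}\to\omega_{m,m}$ by $(\res\phi)(a)=\phi\binom a0$. This map is $(G_m\times G_m)$-equivariant, where the first factor sits in the upper left corner of $G_n$.

\begin{lemma}\label{lem:res}
The kernel of $\res$ is stable under $\Z_R(G_n)$.
\end{lemma}

\begin{proof}
Let $z\in\Z_R(G_n)$, let $\res\phi=0$, and let $x\in\M_{n,m}$ have its last $n-m$ rows equal to zero. We must show that $(z\phi)(x)=0$.

Choose a principal congruence subgroup $K\subset G_n$ fixing $\phi$. With respect to blocks of sizes $m$ and $n-m$, write $K=K^+K^-$, where $K^+$ is the upper unipotent part and $K^-$ is the lower triangular part. For $j\ge0$ put $t_j=\diag(I_m,\varpi^{-j}I_{n-m})$, and let $\phi_j$ be the average of $t_j\phi$ over $K^+$. Since $t_j^{-1}K^-t_j\subset K$, the group $K^-$ fixes $t_j\phi$. So $\phi_j$ is also the average over $K$, and is $K$-fixed. Both $t_j$ and $K^+$ fix $x$ and commute with $z$. Hence, by (Z1),
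\begin{equation}\label{eq:finite}
(z\phi)(x)=(z\phi_j)(x)=(\alpha\phi_j)(x)
\end{equation}
for some $\alpha\in R[G_n]$ independent of $j$.

Now $\phi_j\binom ac$ is an average of values $\phi\binom{*}{\varpi^jc}$. The support of $\phi$ is compact and contains no matrix $\binom *0$. So at any given point, $\phi_j$ vanishes for all large $j$. The right side of \eqref{eq:finite} involves a fixed finite set of points, so it is zero for large $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}

Let $\cO\subset\M_{n,m}$ be the set of matrices of rank $m$. It is an open dense $G_n$-orbit, and $\res$ maps $C_c^\infty(\cO)$ onto $C_c^\infty(G_m)$. By Lemma~\ref{lem:res}, each $z\in\Z_R(G_n)$ induces a $(G_m\times G_m)$-endomorphism of this quotient. By (Z2), that endomorphism is the action through right translations of a unique element $\theta_R^\#(z)\in\Z_R(G_m)$. This defines an $R$-algebra homomorphism, compatible with change of $R$.

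We claim that the operator $D=z-\theta_R^\#(z)$ on $\omega_{n,m}$ is zero. For $\phi\in C_c^\infty(\cO)$ we have $(D\phi)\binom{I_m}0=0$ by construction. As $D$ commutes with $G_n$, it follows that $D\phi$ vanishes on $\cO$.

Next let $\phi$ be arbitrary, fixed by a compact open subgroup $K\times K'$, and let $x\in\cO$. By (Z1), $D$ acts on all $(K\times K')$-fixed vectors through one element of $R[G_n\times G_m]$. So $(D\phi)(x)$ only involves the values of $\phi$ on a finite set $S\subset\cO$. It is unchanged if we multiply $\phi$ by the characteristic function of $KSK'$, which is a compact open subset of $\cO$. Hence $(D\phi)(x)=0$. Since $D\phi$ is locally constant and $\cO$ is dense, the claim follows.

Thus the kernel in the theorem contains all the elements $z\otimes1-1\otimes\theta_R^\#(z)$. The quotient by the ideal they generate is $\Z_R(G_m)$, which acts faithfully on the subquotient $C_c^\infty(G_m)$ of $\omega_{n,m}$. So this ideal is the whole kernel. The same faithfulness gives uniqueness. \qed

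\section{Supercuspidal support, depth and inductive relations}

We list the results to be quoted, and then derive the basic properties of $\theta_R^\#$.

\subsection{Classical facts}\label{sec:facts}

For an irreducible cuspidal complex representation $\sigma$ of a Levi subgroup $M$ of $G=G_n$, let $I(M,\sigma)$ be its normalized parabolic induction.

\begin{itemize}
\item[(F1)] Every irreducible complex representation is a subquotient of some $I(M,\sigma)$. The latter has finite length, and its composition factors depend only on the conjugacy class of $(M,\sigma)$. If a function $c(M,\sigma)$ of this class is regular under unramified twists of $\sigma$, then some element of $\Z_\C(G)$ acts on every $I(M,\sigma)$ by $c(M,\sigma)$. See \cite{BZ77,BD}.
\item[(F2)] For each nondegenerate character, the Whittaker functionals on $I(M,\sigma)$ form a line \cite{BZ76,Rod73}.
\item[(F3)] A nonzero element of the complex Hecke algebra acts nontrivially on some irreducible representation \cite[\S2]{BZ76}.
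\item[(F4)] The depth projectors $\eps_d$ lie in $\Z_{\ZZ[1/p]}(G)$. Every smooth vector is fixed by some $\eps_d$, and $\eps_d\Rep_R(G)$ has a finitely generated generator \cite[Appendice A]{Dat}. Over $\C$, this category has finitely many Bernstein components, and depth is preserved by contragredients and parabolic induction \cite{MP}.
\end{itemize}

We use (F3) as follows. If $R\subset\C$, an identity between operators that are natural in $V\in\Rep_R(G)$ can be tested on irreducible complex representations. Indeed, as in (Z1), such an operator acts on $K$-fixed vectors through an element of $R[G/K]\subset C_c^\infty(G,\C)$.

\subsection{Supercuspidal support and depth}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\pi$ be the given representation of $G_m$, and let $Q\subset G_n$ be the upper parabolic subgroup with Levi factor $G_m\times G_{n-m}$. Induction in stages gives $C_c^\infty(\cO)=\ind_Q^{G_n}(C_c^\infty(G_m)\otimes1)$, where induction is not normalized. Put $I=\ind_Q^{G_n}(\pi^\vee\otimes1)$. Since $\pi^\vee\otimes\pi$ is a quotient of $C_c^\infty(G_m)$, the representation $I\otimes\pi$ is a subquotient of $\omega_{n,m}$. By part (1), $\Z_R(G_n)$ acts on $I$ by $\eta\circ\theta_R^\#$. Finally, $I$ is the normalized induction of $\pi^\vee|\det|^{-(n-m)/2}\otimes|\det|^{m/2}$, so its irreducible subquotients have the stated support.
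\end{proof}

Over $\C$, the representations $I$ and $\pi$ have the same depth. By (F3) we obtain
\begin{equation}\label{eq:depth}
\theta_R^\#(\eps_d)=\eps_d
\end{equation}
for $R=\ZZ[1/p]$, and therefore for every $R$.

\subsection{Inductive relations}

Write $\theta^\#_{n,m}$ for $\theta_R^\#$ when the sizes vary.

\begin{lemma}\label{lem:inductive}
The map $\theta_{k,k}^\#$ is an involution, and $\theta_{n,m}^\#=\theta_{k,m}^\#\circ\theta_{k,k}^\#\circ\theta_{n,k}^\#$ for $m\le k\le n$.
\end{lemma}

\begin{proof}
The first assertion holds because inversion exchanges the two actions on $C_c^\infty(G_k)$. For the second, let $z\in\Z_R(G_n)$ and consider the restrictions to upper left corners $\omega_{n,k}\to\omega_{k,k}\to\omega_{k,m}$. The first map commutes with right translations. So it carries the action of $z$ to the right action of $\theta^\#_{n,k}(z)$, which is the left action of $z_1=\theta^\#_{k,k}\theta^\#_{n,k}(z)$. The second map commutes with left translations, so it carries this to the right action of $\theta^\#_{k,m}(z_1)$. The composite surjection also factors through $\omega_{n,m}$, and that route carries $z$ to $\theta^\#_{n,m}(z)$.
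\end{proof}

\section{Whittaker projectors}\label{sec:whittaker}

To prove surjectivity we need a supply of integral central elements, and a way to recognize when two of them are equal. This section provides both.

\subsection{Notation}

We work over $\Lambda=\ZZ[1/p,\mu_{p^\infty}]\subset\C$. Fix a character $\psi_0:F\to\Lambda^\times$ that is trivial on $\fo$ but not on $\fp^{-1}$. Fix $r\ge1$, and put $\psi(x)=\psi_0(\varpi^{-2r}x)$. We give $\fp^r$ volume $1$, which is the self-dual measure for $\psi$, and we use product measures on spaces of matrices. The symbol $\equiv$ means entrywise congruence modulo $\fp^r$.

Let $N_n$ be the upper unipotent subgroup of $G_n$, and let $K_n=\{g:g\equiv I_n\}$. The formula
\[
\chi(g)=\psi(g_{12}+g_{23}+\dots+g_{n-1,n})
\]
defines a character of $N_n$ and a character of $K_n$. Let $P_n\subset G_n$ be the subgroup with last row $(0,\dots,0,1)$, let $P_n^\circ$ be its subgroup where $|\det|=1$, and let $J_n=K_n\cap P_n$.

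We write $V^{H,\chi}$ and $V_{H,\chi}$ for the $\chi$-eigenvectors and the $\chi$-coinvariants of a group $H$. Let $e$ be the projector onto $V^{J_n,\chi}$, obtained by averaging over the pro-$p$ group $J_n$. On spaces of functions, $e$ and the group ring always act through left translations.

Finally, put $\delta_n=\chi^{-1}\one_{K_n}\in C_c^\infty(G_n)$. Its left translates span a copy of $\ind_{K_n}^{G_n}\chi$, namely
\begin{equation}\label{eq:span}
\Lambda[G_n]\delta_n=\{\phi\in C_c^\infty(G_n):\phi(xk)=\chi(k)^{-1}\phi(x)\text{ for all }k\in K_n\}.
\end{equation}
Its right translates span a copy of $\ind_{K_n}^{G_n}\chi^{-1}$.

\subsection{Fourier analysis on the mirabolic subgroup}

In the next two proofs, $U\simeq F^{n-1}$ is the unipotent radical of $P_n=G_{n-1}\ltimes U$. Its characters are $u\mapsto\psi(bu)$ for row vectors $b$. The character $\chi$ corresponds to $b_0=(0,\dots,0,1)$, whose stabilizer in $G_{n-1}$ is $P_{n-1}$.

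\begin{lemma}\label{lem:e}
For every smooth $\Lambda[P_n^\circ]$-module $V$, the map $eV\to V_{N_n,\chi}$ is bijective.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. By induction it suffices to show that
\begin{equation}\label{eq:step}
eV\to(V_{U,\chi})^{J_{n-1},\chi}
\end{equation}
is bijective. For $s\ge r$, let $U_s=(\fp^{2r-s})^{n-1}\subset U$ and $V_s=V^{U_s,\chi}$. The characters of $U_s$ are indexed by $b$ modulo $\fp^s$, and $V_r$ is the direct sum of the $U_s$-eigenspaces with $b\equiv b_0$. The group $K_{n-1}$ permutes these characters transitively. Let $H_s$ be the stabilizer of $b_0$ modulo $\fp^s$. Since $J_n=K_{n-1}U_r$, projection onto $V_s$ is a bijection
\[
eV=V_r^{K_{n-1},\chi}\xrightarrow{\ \sim\ }V_s^{H_s,\chi}.
\]
A vector dies in $V_{U,\chi}$ only if its projection to some $V_s$ is zero, so \eqref{eq:step} is injective.

An element of the target of \eqref{eq:step} lifts to $V^{J_{n-1},\chi}$. The compact groups $H_s$ decrease to $J_{n-1}$, so by smoothness the lift is in $V^{H_s,\chi}$ for large $s$. Its projection to $V_s$ lies in $V_s^{H_s,\chi}$ and has the same image in $V_{U,\chi}$. So \eqref{eq:step} is surjective.
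\end{proof}

For a $\Lambda$-module $A$ and $\phi\in C_c^\infty(G_n,A)$, define the Whittaker transform
\[
\W\phi(h)=\int_{N_n}\phi(uh)\chi(u)\,du\qquad(h\in G_n).
\]
It commutes with right translations, and $\W(u\phi)=\chi(u)\W\phi$ for $u\in N_n$.

\begin{lemma}\label{lem:faithful}
Let $\phi\in C_c^\infty(G_n,A)$.
\begin{enumerate}
\item If $e\phi=\phi$ and $\W\phi=0$, then $\phi=0$.
\item If $eg\phi=0$ for all $g\in G_n$, then $\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be the support of $\phi$, and let $N'\subset N_n$ be a compact open subgroup containing $N_n\cap CC^{-1}$. Then $\int_{N'}\phi(uh)\chi(u)\,du$ equals $\W\phi(h)$ if $N'h$ meets $C$, and is zero otherwise. So it always vanishes, and $\phi$ dies in the $(N_n,\chi)$-coinvariants. Now apply Lemma~\ref{lem:e}.

(2) By Lemma~\ref{lem:e}, the module generated by $\phi$ has no $(N_n,\chi)$-coinvariants. So every two-sided translate of $\phi$ has integral zero against $\chi$ over $N_n$. After translating and restricting to $P_n$, it suffices to prove the following: every nonzero $\phi\in C_c^\infty(P_n,A)$ has a two-sided $P_n$-translate for which this integral is nonzero.

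This is trivial for $n=1$. For $n>1$, translate so that $\phi|_U\ne0$. The Fourier transform of $\phi|_U$ is nonzero and locally constant, so it is nonzero at some nontrivial character. Conjugating by $G_{n-1}$, we may take that character to be $\chi$. Then $x\mapsto\int_U\phi(ux)\chi(u)\,du$ is a nonzero element of $C_c^\infty(P_{n-1},A)$. As $P_{n-1}$ normalizes $(U,\chi)$, we conclude by induction.
\end{proof}

\subsection{Producing and recognizing central elements}

\begin{prop}\label{prop:ege}
For each $g\in G_n$ there is $z_g\in\Z_\Lambda(G_n)$ such that $ege=z_ge$ on every smooth $\Lambda[G_n]$-module.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:e} and (F2), $eI(M,\sigma)$ is a line, so $ege$ acts on it by a scalar $c(M,\sigma)$. This scalar can be read off from the unique composition factor not killed by $e$, so it depends only on the conjugacy class of $(M,\sigma)$. By restricting functions to $\GL_n(\fo)$, realize the inductions of all unramified twists of $\sigma$ on one space. The projector $e$ is then independent of the twist, and the matrix coefficients of $g$ are regular in it. Hence $c$ is regular. By (F1) and (F3), there is $z_g\in\Z_\C(G_n)$ with $ege=z_ge$ on all smooth complex representations.

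Let $\phi\in C_c^\infty(G_n,\Lambda)$. For every $h\in G_n$, the function $eh(z_g\phi)=egeh\phi$ takes values in $\Lambda$. Lemma~\ref{lem:faithful}(2), with $A=\C/\Lambda$, shows that $z_g\phi$ takes values in $\Lambda$. So $z_g$ comes from $\Z_\Lambda(G_n)$ by (Z2), and the identity holds over $\Lambda$ by (F3).
\end{proof}

\begin{lemma}\label{lem:detect}
Given $n$ and $d$, the following holds for all large $r$ and all $\Lambda$-algebras $R$. If $z\in\eps_d\Z_R(G_n)$ kills $\delta_n$, acting through either left or right translations, then $z=0$.
\end{lemma}

\begin{proof}
Let $e'$ be the projector onto $(K_n,\chi)$-eigenvectors, so that $e'=ee'=e'e$. We first show that $\eps_de=\eps_de'$ for large $r$. By (F3), and because $eI(M,\sigma)$ is a line, it suffices to show that $e'I(M,\sigma)\ne0$ whenever the depth is at most $d$. This condition is unchanged by unramified twists, so there are only finitely many cases to consider.

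In each case choose a Whittaker functional $\lambda$ relative to $\psi_0$, and a vector $v$ with $\lambda(v)\neq0$. Take $r$ so large that $K_n$ fixes $v$, and put $t=\diag(\varpi^{2r},\varpi^{4r},\dots,\varpi^{2nr})$. Write $k\in K_n$ as $k=ub$, with $u\in K_n\cap N_n$ and $b\in K_n$ lower triangular. Then $tbt^{-1}\in K_n$, so $\lambda(tkt^{-1}v)=\lambda(tut^{-1}v)=\chi(k)\lambda(v)$. Hence $\lambda(te't^{-1}v)=\lambda(v)\ne0$, as required.

The characters $\chi$ and $\chi^{-1}$ of $K_n$ are conjugate under $\diag(1,-1,1,\dots)$. So either hypothesis on $z$ says that it kills $\ind_{K_n}^{G_n}\chi$, that is, $ze'=0$. Then $ze=0$. By Lemma~\ref{lem:faithful}(2), $z$ kills $C_c^\infty(G_n,R)$, and so $z=0$.
\end{proof}

Theorem~\ref{thm:scalars} is a formal consequence of these two results; see Appendix~\ref{app}.

\section{Proof of surjectivity}\label{sec:surj}

We begin with some reductions. By Lemma~\ref{lem:inductive}, we may assume that $n=m+1$. By (F4), the center is the product of its factors cut out by $\eps_0,\eps_1-\eps_0,\eps_2-\eps_1,\dots$. By \eqref{eq:depth}, $\theta_R^\#$ respects these products, so it suffices to show that its image contains $\eps_d\Z_R(G_m)$ for every $d$. By Theorem~\ref{thm:scalars} and the faithful flatness of $\Lambda$ over $\ZZ[1/p]$, we may take $R=\Lambda$. We keep the notation of Section~\ref{sec:whittaker} and write $\theta^\#=\theta^\#_\Lambda$.

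\subsection{A test vector}

Let $f_n$ be the function on $\M_{n,n-1}$ obtained by integrating $\delta_n$ over the first column. Writing $\tr x=\sum_ix_{ii}$ also for rectangular matrices, we have
\[
f_n(x)=\psi(-\tr x)\ \text{ if }x\equiv\tbinom0{I_{n-1}},\qquad f_n(x)=0\ \text{ otherwise}.
\]
Like $\delta_n$, it is a $(K_n,\chi)$-eigenvector, so $ef_n=f_n$.

Let $\deg g$ be the valuation of $\det g$, and let $\Lambda[G_n]_{\ge j}$ be the span of the elements of degree at least $j$. From now on $\Z_\Lambda(G_m)$ acts through right translations.

\begin{prop}\label{prop:key}
Let $r\ge1$ and $n=m+1\ge1$.
\begin{enumerate}
\item We have $f_n\in\Lambda[G_n]_{\ge1}f_n$.
\item If $m\ge1$, then for each $z'\in\Z_\Lambda(G_m)$ there is $z\in\Z_\Lambda(G_n)$ with $z'\delta_m=\theta^\#(z)\delta_m$.
\end{enumerate}
\end{prop}

Part (2) implies Theorem~\ref{thm:surj}. Indeed, if $z'\in\eps_d\Z_\Lambda(G_m)$, then $z'-\theta^\#(\eps_dz)$ kills $\delta_m$. It is therefore zero by Lemma~\ref{lem:detect}, provided we chose $r$ large.

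Part (1) serves to carry an induction on $n$. It is trivial for $n=1$, where $\M_{1,0}$ is a point. \emph{For the rest of this section we let $m\ge1$, assume (1) for $f_m$, and prove both parts for $n=m+1$.}

\subsection{A Fourier inversion}

Let $E\in\M_{m,m}$ have ones just below the diagonal and zeros elsewhere. Define $\gamma\in\omega_{m,m}$ by
\[
\gamma(a)=\psi(-\tr a)\one_{a\equiv E}.
\]
This is the convolution of $\delta_m$ with the Godement--Jacquet kernel $\psi(-\tr a)$ of \cite{GJ}. The next lemma takes the place of the division by a gamma factor in \cite{MT}.

\begin{lemma}\label{lem:invert}
There are $\alpha\in\Lambda[G_m]$ and $\beta\in\Lambda[G_m]_{\ge1}$ with $\delta_m=\alpha\gamma+\beta\delta_m$.
\end{lemma}

\begin{proof}
Integrating $g\delta_m$ over the first column gives $|\det g|\,gf_m$. By the induction hypothesis there is thus $\beta\in\Lambda[G_m]_{\ge1}$ such that $\phi=\delta_m-\beta\delta_m$ has integral zero over the first column. Its Fourier transform
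\[
\hat\phi(y)=\int_{\M_{m,m}}\phi(x)\psi(\tr xy)\,dx
\]
then vanishes whenever the first row of $y$ is zero. By \eqref{eq:span}, we also have $\hat\phi(ky)=\chi(k)\hat\phi(y)$ for $k\in K_m$.

We claim that $\hat\phi$ vanishes at every singular $y$. Suppose not, and choose a primitive row $b\in\fo^m$ with $by=0$. For each column $v\equiv0$, the element $I_m+vb\in K_m$ fixes $y$, so $\psi(\sum_i v_ib_{i+1})=1$. This forces $b_2,\dots,b_m\in\fp^r$. After scaling, $b$ is the first row of some $k\in K_m$. Then $ky$ has first row zero, a contradiction.

So $\hat\phi$ is supported on finitely many cosets $K_mg^{-1}\subset G_m$. A direct computation gives
\[
\hat\gamma(y)=\psi(\tr Ey)\one_{y\equiv I_m}=\chi(y)\one_{K_m}(y),\qquad \widehat{g\gamma}(y)=|\det g|^m\,\hat\gamma(yg).
\]
Hence $\hat\phi$ is a $\Lambda$-linear combination of the functions $\widehat{g\gamma}$, and $\phi\in\Lambda[G_m]\gamma$.
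\end{proof}

\subsection{Whittaker transforms of the translates of $f_n$}

For $\Phi\in\omega_{n,m}$ and $h\in G_m$, put
\[
\cL\Phi(h)=\int_{N_n}\Phi\bigl(u\tbinom0h\bigr)\chi(u)\,du
=\int_{F^m}\int_{N_m}\Phi\tbinom{bh}{uh}\,\psi(b_1)\chi(u)\,du\,db .
\]
The integrand has compact support. The map $\cL$ commutes with right translations, and $\cL(u\Phi)=\chi(u)\cL\Phi$ for $u\in N_n$.

For $\varphi\in C_c^\infty(F^m)$ and $\phi\in\omega_{m,m}$, let $\varphi\otimes\phi$ be the function $\binom ba\mapsto\varphi(b)\phi(a)$, where $b$ is the first row. Put
\[
\mu_\varphi(h)=\int_{F^m}\varphi(bh)\psi(b_1)\,db .
\]
For $g\in G_m$, the function $\cL(\varphi\otimes g\delta_m)$ is the product of $\mu_\varphi$ and $\W(g\delta_m)$. The second factor is supported on $N_mgK_m$. If $\varphi$ is $K_m$-invariant, the first factor is constant there, and so
\begin{equation}\label{eq:product}
\cL(\varphi\otimes g\delta_m)=\mu_\varphi(g)\,\W(g\delta_m).
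\end{equation}

Splitting off the first row or the last row factors $f_n$ in two ways:
\begin{equation}\label{eq:two}
f_n=\varphi_0\otimes\delta_m,\qquad wf_n=\varphi_1\otimes\gamma .
\end{equation}
Here $w$ is the permutation matrix that moves the last row to the top, and
\[
\varphi_0(b)=\psi(-b_1)\one_{b\equiv0},\qquad \varphi_1(b)=\one_{b\equiv(0,\dots,0,1)}.
\]
Both $\varphi_0$ and $\varphi_1$ are $K_m$-invariant. Since $\mu_{\varphi_0}(1)=1$, the first factorization gives
\begin{equation}\label{eq:Lf}
\cL f_n=\W\delta_m .
\end{equation}
The second factorization gives all the other functions $\W(g\delta_m)$.

\begin{lemma}\label{lem:all}
For every $g\in G_m$, we have $\W(g\delta_m)\in\cL(\Lambda[G_n]_{\ge1}f_n)$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_{\varphi_1}$. If $v$ is the first column of $g^{-1}$, then
\begin{equation}\label{eq:mu}
\mu(g)=|\det g|^{-1}\psi(v_m)\one_{v\equiv0}.
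\end{equation}

We first show that $\cL(\varphi_1\otimes g\delta_m)=0$ when $\deg g\ge0$. Suppose this function is nonzero, and write $g\in N_m\diag(t_1,\dots,t_m)\GL_m(\fo)$. By \eqref{eq:product} we have $\mu(g)\ne0$, so $|t_1|>1$. Also $\W(g\delta_m)$ is nonzero at $g$. It transforms by $\chi^{-1}$ under $N_m$ on the left, and it is right invariant under the normal subgroup $I_m+\varpi^{2r}\M_{m,m}(\fo)$ of $\GL_m(\fo)$. So $\psi$ is trivial on each $t_it_{i+1}^{-1}\fp^{2r}$, which means that $|t_i|\le|t_{i+1}|$. Hence $|\det g|>1$, that is, $\deg g<0$.

Now let $g$ be arbitrary. Iterating Lemma~\ref{lem:invert} gives
\[
g\delta_m=g(1+\beta+\dots+\beta^{k-1})\alpha\gamma+g\beta^k\delta_m .
\]
Apply $\cL(\varphi_1\otimes-)$. By the previous paragraph, the last term contributes zero for large $k$. By \eqref{eq:two}, we have $\varphi_1\otimes h\gamma=\diag(1,h)wf_n$ for all $h\in G_m$. Fixing $c$ with $\alpha\in\Lambda[G_m]_{\ge-c}$, we conclude that
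\[
\mu(g)\,\W(g\delta_m)\in\cL\bigl(\Lambda[G_n]_{\ge\deg g-c}\,f_n\bigr).
\]

Finally, apply this to $\varpi^{-j}g$, whose degree is $\deg g-mj$. For large $j$, the scalar $\mu(\varpi^{-j}g)$ is a unit of $\Lambda$ by \eqref{eq:mu}. Translation by the scalar matrix $\varpi^j$ commutes with both $\W$ and $\cL$, and this matrix has degree $nj=mj+j$ in $G_n$. Therefore
\[
\W(g\delta_m)\in\cL\bigl(\Lambda[G_n]_{\ge\deg g-c+j}\,f_n\bigr)
\]
for all large $j$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

The module $V=\Lambda[G_n]_{\ge1}f_n$ is stable under $P_n^\circ$, so $\cL(V)=\cL(eV)$ by Lemma~\ref{lem:e}. Since $ef_n=f_n$, Proposition~\ref{prop:ege} gives $eV\subset\Z_\Lambda(G_n)f_n$.

Let $z'\in\Z_\Lambda(G_m)$. By \eqref{eq:span}, the function $z'\delta_m$ lies in $\Lambda[G_m]\delta_m$. By Lemma~\ref{lem:all} there is thus $z\in\Z_\Lambda(G_n)$ with $zf_n\in V$ and
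\[
\W(z'\delta_m)=\cL(zf_n)=\cL(\theta^\#(z)f_n)=\W(\theta^\#(z)\delta_m).
\]
The second equality is Theorem~\ref{thm:main}(1). The third follows from \eqref{eq:Lf}, because $\cL$ and $\W$ commute with right translations. Both $z'\delta_m$ and $\theta^\#(z)\delta_m$ are fixed by the projector $e$ of $G_m$, so they are equal by Lemma~\ref{lem:faithful}(1). This proves (2).

For (1), take $z'=1$. Then $\theta^\#(z)$ fixes the generator $\delta_m$ of $\ind_{K_m}^{G_m}\chi^{-1}$, so it fixes every $(K_m,\chi^{-1})$-eigenvector. The function $f_n=\varphi_0\otimes\delta_m$ is one of these. Hence $f_n=\theta^\#(z)f_n=zf_n\in V$. This completes the induction, and the proof of Theorem~\ref{thm:surj}. \qed

\appendix

\section{The center and extension of scalars}\label{app}

We deduce Theorem~\ref{thm:scalars} from Section~\ref{sec:whittaker}. Write $Z_R=\eps_d\Z_R(G_n)$. Unmarked tensor products are over $\ZZ[1/p]$.

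First let $R$ be a $\Lambda$-algebra, and take $r$ as in Lemma~\ref{lem:detect}. Acting through left translations gives a map
\[
Z_R\to\eps_d\,e\,R[G_n]\delta_n,\qquad z\mapsto z\delta_n .
\]
It is injective by that lemma. It is surjective because $eg\delta_n=z_g\delta_n$, by Proposition~\ref{prop:ege}. Its target is cut out of $\Lambda[G_n]\delta_n\otimes_\Lambda R$ by an idempotent defined over $\Lambda$, so the target commutes with extension of scalars. Hence $Z_\Lambda\otimes_\Lambda R=Z_R$.

Now let $R$ be arbitrary. The ring $\Lambda$ is free over $\ZZ[1/p]$; choose a basis $(\lambda_i)$. An element $z\in Z_{R\otimes\Lambda}$ is determined by its action on the modules $V\otimes\Lambda$ with $V\in\Rep_R(G_n)$. Writing $z(v\otimes1)=\sum_iz_i(v)\otimes\lambda_i$ defines elements $z_i\in Z_R$. Almost all of them kill the finitely generated generator of (F4), and so are zero. Thus $Z_R\otimes\Lambda=Z_{R\otimes\Lambda}$.

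After tensoring with $\Lambda$, the map $Z_{\ZZ[1/p]}\otimes R\to Z_R$ therefore becomes the bijection $Z_\Lambda\otimes_\Lambda(R\otimes\Lambda)\to Z_{R\otimes\Lambda}$. It is bijective by faithful flatness. \qed

\end{document}
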